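\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}

\begin{document}

\title[A short proof of high-energy mode stability]{A short proof of high-energy mode stability for self-similar blowup of slightly supercritical NLS}
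\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Li's theorem that, for $1\le d\le 10$, the linearization of slightly mass-supercritical NLS at the Bahri--Martel--Rapha\"el profile has no unstable eigenvalue away from the origin. We also recover his description of the spectrum at the mass-critical ground state.

As in the original proof, positivity comes from the Merle--Rapha\"el spectral property. We apply it through a single energy--virial identity, weighted in frequency, which holds for the eigenfunction itself. The potential then matters only through a weighted $L^\infty$ bound. No modulation around the self-similar profile, dispersive estimate, a priori bound on the eigenvalue or ODE analysis of eigenfunctions is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and background}
This paper concerns the focusing equation
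\begin{equation}\tag{NLS}
i\pa_tu+\Delta u+|u|^{p-1}u=0,\qquad x\in\RR^d,\qquad 0<s_c:=\frac d2-\frac2{p-1}\ll1 .
\end{equation}
Stable self-similar blowup in this regime was found by Merle--Rapha\"el--Szeftel \cite{MRS}. Bahri--Martel--Rapha\"el \cite{BMR} then constructed a small number $b=b(s_c)>0$ and a radial solution $Q_b\in\dot H^1$ of
\[
\Delta Q_b-Q_b+ib\Big(\frac2{p-1}Q_b+x\cdot\nabla Q_b\Big)+|Q_b|^{p-1}Q_b=0,
\]
which is the profile of an exactly self-similar solution. With $\Lambda=\frac d2+x\cdot\nabla$, the linearized operator in self-similar variables is
\begin{equation}\label{eqHb}
\cH_b=\begin{pmatrix}\Delta-1&0\\0&1-\Delta\end{pmatrix}+ib\Lambda-ibs_c+\begin{pmatrix}W_{1,b}&W_{2,b}\\-\overline{W_{2,b}}&-W_{1,b}\end{pmatrix},
\end{equation}
where $W_{1,b}=\frac{p+1}2|Q_b|^{p-1}$ and $W_{2,b}=\frac{p-1}2|Q_b|^{p-3}Q_b^2$. The index $b=0$ refers to the limiting case $s_c=0$, $p=1+\frac4d$, in which $Q_b$ is replaced by the positive radial $H^1$ solution $Q$ of $\Delta Q-Q+Q^{1+4/d}=0$.

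Li proved the asymptotic stability of $Q_b$ for $d\le10$ in three papers. The first \cite{Li0} reduces it to mode stability, that is, to showing that all eigenvalues of $\cH_b$ on $\dot H^\sigma$ below the essential spectrum $\RR+ib(\sigma-s_c)$ come from symmetries. The second \cite{Li1} treats eigenvalues near the origin. The third \cite{Li2} excludes all others, and it is this step that we simplify.

\medskip
\noindent\textit{The spectrum at the ground state.} The generalized nullspace of $\cH_0$ is known from \cite{Weinstein,Kwong}; see also \cite{CGNT}. In one dimension, Perelman \cite{Perelman} studied $\cH_0$ together with an operator close to $\cH_b$. Marzuola--Simpson \cite{MS} used the virial quadratic form to exclude embedded eigenvalues for the cubic equation in $\RR^3$. The mass-critical case with $2\le d\le10$ was settled in \cite{Li2}. Recently Kim \cite{Kim} excluded non-threshold embedded eigenvalues at the ground state in all dimensions. His result does not address internal modes, the thresholds, or $\cH_b$, and we do not use it.

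\subsection{Main results}
The following two statements contain Theorems 1.1 and 1.2 of \cite{Li2}. As there, $\pm1$ is called a \emph{resonance} if $\cH_0Y=\pm Y$ has a solution $Y\notin L^2$ such that $Y\in L^\infty$ when $d=1$, and $\la x\ra^{-\frac12-\epsilon}Y\in L^2$ for all $\epsilon>0$ when $d\ge2$.

\begin{theorem}[Spectrum of $\cH_0$]\label{thmH0}
Let $1\le d\le10$ and let $\cH_0$ act on $L^2(\RR^d;\CC^2)$.
\begin{enumerate}
\item $\sigma_{\rm ess}(\cH_0)=(-\infty,-1]\cup[1,\infty)$ and $\sigma_{\rm disc}(\cH_0)=\{0\}$. The generalized nullspace is \eqref{eqNg}.
\item $\cH_0$ has no embedded eigenvalue, and $\pm1$ are not resonances.
\end{enumerate}
\end{theorem}

\begin{theorem}[High-energy mode stability]\label{thmHb}
Let $1\le d\le10$ and $\delta>0$. There is $s_c^*(d,\delta)>0$ such that for $0<s_c\le s_c^*$ and $s_c<\sigma\le b^3$,
\[
\sigma_{\rm disc}\big(\cH_b|_{(\dot H^\sigma)^2}\big)\cap\{z\in\CC:\ \Im z<b(\sigma-s_c),\ |z|\ge\delta\}=\emptyset .
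\]
\end{theorem}

Since $s_c$ is exponentially small in $1/b$, our range of $\sigma$ contains the range $s_c<\sigma<s_c+b^{d+4}$ of \cite{Li2}. Together with \cite[Theorem 1.1]{Li1}, Theorem \ref{thmHb} shows that for $0<\sigma-s_c\ll1$ the only eigenvalues below the essential spectrum are $0,-ib,-2ib$, with multiplicities $1,d,1$. This is the hypothesis under which \cite{Li0} proves asymptotic stability in $\dot H^\sigma$ and in $H^1$, so \cite[Theorem 1.3]{Li2} follows as it does there.

\medskip
\noindent\textit{Comments on Theorems \ref{thmH0} and \ref{thmHb}.}

\medskip
\noindent\textit{1. Inputs and credit.} We quote the classical theory of the ground state, the spectral property of Merle--Rapha\"el (Proposition \ref{propcoer}), and pointwise upper bounds for $Q_b$ (Proposition \ref{propQb}). All three are also quoted in \cite{Li2}, and no result proved in \cite{Li2} is used. For $2\le d\le10$ the published proofs of the spectral property are numerically assisted. It is the only source of the restriction $d\le10$.

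The plan of combining the energy with the virial form, and of correcting an eigenfunction by $\Lambda Q$ and $Q$ to reach the orthogonality conditions of the spectral property, is Li's. He traces it to the Liouville theorems of Martel--Merle, see \cite{MM}, and to \cite{MS}. The damping that $b\Lambda$ produces in $\dot H^s$ is exploited in \cite{MRS,Li0}. The next two comments describe what we do differently.

\medskip
\noindent\textit{2. Modulating after the identity.} For an $H^1$ eigenfunction $X$ with growth rate $\kappa$, the energy $\cE_b$ and the virial form $\cB_b$ satisfy exactly
\begin{equation}\label{eqintro}
b\,\cB_b(X)+\Re\kappa\ \cE_b(X)=0 .
\end{equation}
In \cite{Li2} the eigenfunction is modulated first. This creates source terms which must be $o(b)$, and so requires the exact algebra of $Q_b$, truncations, and exponentially accurate orthogonality. We leave \eqref{eqintro} intact, so that each form is needed only up to a relative error $o(1)$. We then modulate inside the limiting form $\cB_0$. The cost is proportional to $\Re\kappa$ rather than to $|\kappa|$ (Lemma \ref{lemcoer}), which makes the argument uniform in the eigenvalue.

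\medskip
\noindent\textit{3. A weight in frequency.} When $\Re\kappa\le0$ the eigenfunction need not have finite mass. The remedy in \cite{Li2} is a weighted and truncated energy in physical space. Its commutators require a quantitative $\dot H^2$ bound, hence resolvent estimates and a bound on the eigenvalue. We replace the mass by $\|X\|_{\dot H^s}^2$ with $s$ small. This weight commutes with $\Delta$ and leaves one error term, of size $O(s)$ (Lemma \ref{lemid}). It also adds a positive term which controls the $|x|^{-2}$ tail of the potential. Thus $d=2$, where \cite{Li2} needs a WKB analysis, is no longer a special case.

\subsection{Structure of the paper}
Section \ref{sec2} states the quoted results and proves the two lemmas just mentioned. Both theorems are deduced in Section \ref{sec3}.

\subsection{Notations}
We write $\la x\ra=(1+|x|^2)^{1/2}$ and $\la f,g\ra=\int f\cdot\bar g$, and $\|\cdot\|$ is the $L^2$ norm. Functions may be $\CC^2$-valued, and the Fourier transform is unitary. Constants depend only on $d$ unless indicated. We fix a real $\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ on $\{|x|\le1\}$ and set $\chi_R=\chi(\cdot/R)$. We use two standard Hardy inequalities:
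\begin{gather}
\|\la x\ra^{-1}f\|\le\||x|^{-s}f\|\lesssim\|f\|_{\dot H^s}\quad\text{uniformly in }0\le s\le\tfrac14,\label{eqHardy1}\\
\|\la x\ra^{-2}f\|\lesssim\|\nabla f\|+\|f\|_{L^2(|x|\le1)}\quad\text{for }f\in H^1.\label{eqHardy2}
\end{gather}
(For $d\le2$, \eqref{eqHardy2} follows by integrating $\pa_rf$ along rays.) Finally, $\cX$ is the completion of the Schwartz class for the norm
\[
\|X\|_*^2=\|\nabla X\|^2+\|\la x\ra^{-2}X\|^2 .
\]
By \eqref{eqHardy1} and density, $\dot H^s\cap\dot H^1\subset\cX$ for $0\le s\le\frac14$.

\section{Preliminary spectral properties}\label{sec2}

Let $U=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\-i&i\end{smallmatrix}\right)$, which is unitary, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In the unknown $X=(u,w)=UY$, the equation $\cH_bY=\lambda Y$ reads
\begin{equation}\label{eqeig}
J\cL_bX-b\Lambda X=\kappa X,\qquad\kappa=i\lambda-bs_c,
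\end{equation}
where
\[
\cL_b=1-\Delta-V_b,\qquad V_b=\begin{pmatrix}W_{1,b}+\Re W_{2,b}&\Im W_{2,b}\\ \Im W_{2,b}&W_{1,b}-\Re W_{2,b}\end{pmatrix}.
\]
The matrix $V_b$ is real and symmetric, and $J$ is skew-adjoint. The energy and the virial form are
\[
\cE_b(X)=\|\nabla X\|^2+\|X\|^2-\la V_bX,X\ra,\qquad
\cB_b(X)=\|\nabla X\|^2-\Re\la V_bX,\Lambda X\ra .
\]

\subsection{Linearization around the ground state}
We have $\cL_0=\operatorname{diag}(L_+,L_-)$ with $L_+=1-\Delta-(1+\frac4d)Q^{4/d}$ and $L_-=1-\Delta-Q^{4/d}$. Integration by parts gives $\cB_0(X)=\la L_1u,u\ra+\la L_2w,w\ra$, where
\begin{align*}
L_1&=\tfrac12[L_+,\Lambda]=-\Delta+\tfrac2d\big(1+\tfrac4d\big)Q^{\frac4d-1}x\cdot\nabla Q,\\
L_2&=\tfrac12[L_-,\Lambda]=-\Delta+\tfrac2dQ^{\frac4d-1}x\cdot\nabla Q.
\end{align*}
All these potentials decay exponentially, so $\cB_0$ is bounded on $\cX$.

Let $\rho$ be the radial $L^2$ solution of $L_+\rho=|x|^2Q$. Both $Q$ and $\rho$ are Schwartz functions, and
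\begin{equation}\label{eqalg}
\begin{gathered}
L_-Q=0,\quad L_+\Lambda Q=-2Q,\quad L_-(|x|^2Q)=-4\Lambda Q,\quad L_+\rho=|x|^2Q,\\
L_+\pa_jQ=0,\qquad L_-(x_jQ)=-2\pa_jQ .
\end{gathered}
\end{equation}
The generalized nullspace of $\cH_0$ is
\begin{equation}\label{eqNg}
\operatorname{span}\Big(\{(\phi,\phi):\phi=\Lambda Q,\rho,\pa_jQ\}\cup\{(\phi,-\phi):\phi=Q,|x|^2Q,x_jQ\}\Big).
\end{equation}
For these facts see \cite{Weinstein,Kwong} and \cite[Section 2.1]{CGNT}. Set $N=\|\Lambda Q\|^2$. From \eqref{eqalg} and the skew-symmetry of $\Lambda$,
\begin{equation}\label{eqpair}
\begin{gathered}
\la\Lambda Q,Q\ra=0,\qquad\la\Lambda^2Q,Q\ra=-N,\\
\la\Lambda Q,|x|^2Q\ra=-\|xQ\|^2,\qquad\la Q,\rho\ra=\tfrac12\|xQ\|^2 .
\end{gathered}
\end{equation}

\begin{proposition}[Known coercivity results]\label{propcoer}
Let $X=(u,w)\in H^1$, and let $j$ range over $1,\dots,d$.
\begin{enumerate}
\item If $u\perp Q,x_jQ,|x|^2Q$ and $w\perp\Lambda Q,\rho$, then $\cE_0(X)\gtrsim\|X\|_{H^1}^2$.
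\item Let $1\le d\le10$. If $u\perp Q,x_jQ,\Lambda Q$ and $w\perp\Lambda Q,\Lambda^2Q,\pa_jQ$, then $\cB_0(X)\gtrsim\|\nabla X\|^2+\|X\|^2_{L^2(|x|\le1)}$.
\end{enumerate}
\end{proposition}

Part (1) is due to Weinstein \cite{Weinstein}; see \cite[Lemma 2.2]{CGNT}. Part (2) is the spectral property, proved in \cite{MR} for $d=1$, in \cite{FMR} for $2\le d\le4$, and in \cite[Theorem 1.1]{YRZ} for $5\le d\le10$. These sources treat real $u,w$, and the complex case follows by taking real and imaginary parts.

By \eqref{eqHardy2}, the right side in (2) can be replaced by $\|X\|_*^2$. If the pairings in (1) or (2) are only $O(\epsilon)$, the corresponding lower bound holds up to an error $O(\epsilon^2)$: subtract a Schwartz function of size $O(\epsilon)$ that restores orthogonality. In this form, (2) extends to $\cX$ by density.

We now show that both forms are coercive on approximate eigenfunctions. For $X\in\cX$ and $\kappa\in\CC$, define the residual
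\[
\cR=\sum_\phi\Big|\int(J\cL_0X-\kappa X)\,\phi\,dx\Big|,\qquad\phi\in\{Q,\Lambda Q,\Lambda^2Q,|x|^2Q,\rho,x_jQ,\pa_jQ\},
\]
where the integrals are distributional pairings.

\begin{lemma}[Coercivity on approximate eigenfunctions]\label{lemcoer}
Let $1\le d\le10$. There are $c\in(0,1)$ and $C>0$ such that for $0<\delta\le1$ and $|\kappa|\ge\delta$,
\begin{align}
\cE_0(X)&\ge c\|X\|_{H^1}^2-C\delta^{-8}\cR^2&&\text{if }X\in H^1,\label{eqE0}\\
\cB_0(X)&\ge\big(c-C|\Re\kappa|\big)\|X\|_*^2-C\delta^{-8}\cR^2&&\text{if }X\in\cX.\label{eqB0}
\end{align}
\end{lemma}

\begin{proof}
\underline{1. Almost orthogonality.} For each $\phi$ in the above list,
\begin{equation}\label{eqweak}
\kappa\la u,\phi\ra=\la w,L_-\phi\ra+O(\cR),\qquad\kappa\la w,\phi\ra=-\la u,L_+\phi\ra+O(\cR).
\end{equation}
Put $\epsilon=\delta^{-4}\cR$. Using \eqref{eqalg} and \eqref{eqweak}, we find successively that
\begin{equation}\label{eqao}
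\la u,Q\ra,\ \ \la w,\Lambda Q\ra,\ \ \la u,|x|^2Q\ra,\ \ \la w,\rho\ra\quad\text{and}\quad\la w,\pa_jQ\ra,\ \ \la u,x_jQ\ra
\end{equation}
are $O(\epsilon)$, since each step in either chain costs one factor $|\kappa|^{-1}$. Proposition \ref{propcoer}(1) now gives \eqref{eqE0}.

\smallskip
\underline{2. Modulation.} Define $\tilde X=(\tilde u,\tilde w)$ by
\[
\tilde u=u-\alpha\Lambda Q,\quad\tilde w=w+\beta Q,\qquad N\alpha=\la u,\Lambda Q\ra,\quad N\beta=\la w,\Lambda^2Q\ra .
\]
Then $|\alpha|+|\beta|\lesssim\|X\|_*$. By \eqref{eqpair}, $\tilde u\perp\Lambda Q$ and $\tilde w\perp\Lambda^2Q$. The other pairings in Proposition \ref{propcoer}(2) are the same for $\tilde X$ as for $X$, hence are $O(\epsilon)$. Pairing $\tilde u$ with $|x|^2Q$ and $\tilde w$ with $\rho$, we get from \eqref{eqpair} and \eqref{eqao} that $|\alpha|+|\beta|\lesssim\|\tilde X\|_*+\epsilon$. Therefore $\|X\|_*\lesssim\|\tilde X\|_*+\epsilon$, and Proposition \ref{propcoer}(2) yields
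\begin{equation}\label{eqBt}
\cB_0(\tilde X)\ge c\|X\|_*^2-C\epsilon^2 .
\end{equation}

\underline{3. Cost of the modulation.} By \eqref{eqalg}, $2L_1\Lambda Q=L_+\Lambda^2Q+2\Lambda Q$ and $2L_2Q=L_-\Lambda Q$. It follows that $\la L_1\Lambda Q,\Lambda Q\ra=2N$ and $\la L_2Q,Q\ra=0$, and by \eqref{eqweak} that
\[
2\la u,L_1\Lambda Q\ra=-N\kappa\beta+2N\alpha+O(\cR),\qquad2\la w,L_2Q\ra=N\kappa\alpha+O(\cR).
\]
Expanding the two quadratic forms gives
\begin{align*}
\la L_1\tilde u,\tilde u\ra&=\la L_1u,u\ra+N\Re(\kappa\bar\alpha\beta)+O(\cR|\alpha|),\\
\la L_2\tilde w,\tilde w\ra&=\la L_2w,w\ra+N\Re(\kappa\alpha\bar\beta)+O(\cR|\beta|).
\end{align*}
The imaginary part of $\kappa$ cancels in the sum:
\[
\cB_0(\tilde X)=\cB_0(X)+2N\,\Re\kappa\,\Re(\alpha\bar\beta)+O(\cR\|X\|_*).
\]
With \eqref{eqBt} and Young's inequality, this proves \eqref{eqB0}.
\end{proof}

\subsection{Linearization around the self-similar profile}
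The following properties of the profile come from its construction in \cite{BMR}. They are recorded, in sharper form, in \cite[Propositions 2.4 and 4.13]{Li1}.

\begin{proposition}[Known bounds on $Q_b$]\label{propQb}
As $s_c\to0$, we have $b\to0$, $s_c\sim b^{-1}e^{-\pi/b}$, and $Q_b\to Q$ locally uniformly. Moreover, with $r=|x|$,
\[
|Q_b(x)|\lesssim\begin{cases}
e^{-r},&r\le b^{-1/2},\\[2pt]
b^{-1/6}\exp\Big(-\displaystyle\int_0^{\min\{r,2/b\}}\big(1-\tfrac{b^2t^2}4\big)^{1/2}dt\Big),&b^{-1/2}\le r\le4/b,\\[6pt]
b^{-1/2}e^{-\pi/(2b)}\,r^{-2/(p-1)},&r\ge4/b .
\end{cases}
\]
\end{proposition}

We shall use $Q_b$ only through the next corollary.

\begin{corollary}\label{corV}
Let $\omega^2=\la x\ra^{-4}+b^3\la x\ra^{-2}$. Then $|V_b|\lesssim\omega^2$, and $|V_b-V_0|\le\eta\,\omega^2$ with $\eta\to0$ as $s_c\to0$.
\end{corollary}

\begin{proof}
The integrand above is decreasing and has mean $\pi/4$ on $[0,2/b]$. So in the middle region the integral is at least $\pi r/8$, while $b^{-1/6}\le r^{1/3}$. Thus $|Q_b|\lesssim e^{-r/4}$ for $r\le4/b$. Since $p-1\ge4/d$, we obtain on all of $\RR^d$
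\[
|V_b|+|V_0|\lesssim|Q_b|^{p-1}+Q^{4/d}\lesssim e^{-r/d}+b^4\la r\ra^{-2}.
\]
For $r\ge R$, the right side divided by $\omega^2$ is at most $\sup_{r\ge R}\la r\ra^4e^{-r/d}+b$. For $r\le R$, $V_b\to V_0$ uniformly. Let $s_c\to0$ and then $R\to\infty$.
\end{proof}

The next lemma extends \eqref{eqintro}, which is its case $s=0$.

\begin{lemma}[Energy--virial identity]\label{lemid}
Let $b>0$ and $0<\sigma\le\frac14$. Suppose that $X\in\dot H^\sigma$ solves \eqref{eqeig} in distributions, with $b\sigma+\Re\kappa>0$. If $0\le s\le\frac18$ and $bs+\Re\kappa>0$, then $X\in\dot H^s\cap\dot H^1$ and
\begin{equation}\label{eqid}
b\,\cB_b(X)+\Re\kappa\big(\|\nabla X\|^2-\la V_bX,X\ra\big)+(bs+\Re\kappa)\|X\|_{\dot H^s}^2=I_s,
\end{equation}
where
\begin{equation}\label{eqerr}
|I_s|\lesssim s\,\|\la x\ra V_bX\|\big(\|\nabla X\|+\|X\|_{\dot H^s}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F=V_bX$, $f=\hat X$ and $g=\hat F$. Since $|V_b|\lesssim\la x\ra^{-2}$, \eqref{eqHardy1} gives $\la x\ra F\in L^2$, that is, $g\in H^1$. Applying \eqref{eqHardy1} to $g$ then gives
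\begin{equation}\label{eqg}
\|g\|+\||\xi|^{-1/4}g\|\lesssim\|\la x\ra F\|.
\end{equation}
The Fourier transform of \eqref{eqeig} is
\begin{equation}\label{eqF}
J\big(\la\xi\ra^2f-g\big)+b\Lambda f=\kappa f .
\end{equation}
In particular $f$ and $\xi\cdot\nabla f$ lie in $L^2_{\rm loc}(\RR^d\setminus\{0\})$, which justifies the product rules below. We use twice the following fact:
\begin{equation}\label{eqdiv}
\text{if }e,k\in L^1(\RR^d)\text{ and }\dv(\xi e)=k\text{ on }\RR^d\setminus\{0\},\text{ then }\textstyle\int k=0 .
\end{equation}
To see it, test against $\theta(n^{-1}\log|\xi|)$ with $\theta\in C_c^\infty(\RR)$ and $\theta(0)=1$, and let $n\to\infty$.

\smallskip
\underline{1. Regularity.} The function $h=f-\la\xi\ra^{-2}g$ satisfies
\[
J\la\xi\ra^2h+b\Lambda h-\kappa h=\ell,\qquad\ell:=(\kappa-b\Lambda)\big(\la\xi\ra^{-2}g\big),
\]
and $\la\xi\ra\ell\in L^2$ because $g\in H^1$. Let $t\in\{s,1\}$ and $m=\min\{|\xi|^{2t},R|\xi|^{2\sigma}\}$, so that $m|h|^2\in L^1$. Multiply by $m\bar h$ and take real parts. The term containing $J$ drops out, leaving
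\[
\tfrac b2\dv(\xi m|h|^2)=\big(\tfrac b2\,\xi\cdot\nabla m+m\Re\kappa\big)|h|^2+m\Re(\ell\cdot\bar h).
\]
Since $2\min\{t,\sigma\}m\le\xi\cdot\nabla m\le2m$, \eqref{eqdiv} and Cauchy--Schwarz give
\[
\big(b\min\{t,\sigma\}+\Re\kappa\big)\|m^{1/2}h\|\le\|m^{1/2}\ell\|\le\|\la\xi\ra\ell\| .
\]
The coefficient on the left is positive. Letting $R\to\infty$ we get $|\xi|^th\in L^2$, hence $X\in\dot H^t$. Only this qualitative conclusion is used.

\smallskip
\underline{2. The identity.} Now let $m=|\xi|^2+|\xi|^{2s}$. Multiply \eqref{eqF} by $\overline{mf-g}$ and take real parts. As $J$ is skew-adjoint, the first term contributes
\[
(\la\xi\ra^2-m)\Re(Jg\cdot\bar f)=(1-|\xi|^{2s})\Re(Jg\cdot\bar f).
\]
For the second term, set $e=\frac m2|f|^2-\Re(f\cdot\bar g)$. Then
\[
\Re\big(\Lambda f\cdot\overline{mf-g}\big)=\dv(\xi e)-\big(|\xi|^2+s|\xi|^{2s}\big)|f|^2+\Re(f\cdot\overline{\Lambda g}).
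\]
The right side of \eqref{eqF} contributes $m|f|^2\Re\kappa-\Re(\kappa f\cdot\bar g)$.

By Step 1, \eqref{eqg} and $\nabla g\in L^2$, the function $e$ and all terms other than the divergence are integrable. Plancherel's theorem gives $\int f\cdot\overline{\Lambda g}=\la\Lambda X,F\ra$ and $\int f\cdot\bar g=\la X,F\ra$, and the latter is real. Hence \eqref{eqdiv} yields \eqref{eqid} with
\[
I_s=\int(1-|\xi|^{2s})\Re(Jg\cdot\bar f)\,d\xi .
\]
Finally, $|1-|\xi|^{2s}|$ is at most $2s|\xi|$ for $|\xi|\ge1$, and at most $2s|\log|\xi||\lesssim s|\xi|^{s-1/4}$ for $|\xi|\le1$. So \eqref{eqerr} follows from Cauchy--Schwarz and \eqref{eqg}.
\end{proof}

\section{Mode stability by the energy--virial identity}\label{sec3}

\subsection{Mode stability for $\cH_0$}

\begin{proof}[Proof of Theorem \ref{thmH0}]
The potential in $\cH_0$ is a relatively compact perturbation. By Weyl's theorem and analytic Fredholm theory, the essential spectrum is as stated and the rest of the spectrum consists of isolated eigenvalues of finite multiplicity. In view of \eqref{eqNg}, it remains to show that a solution of $\cH_0Y=\lambda Y$ vanishes if $\lambda\ne0$ and $Y\in L^2$, or if $\lambda=\pm1$ and
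\begin{equation}\label{eqgrowth}
\|Y\|_{L^2(|x|\le R)}\lesssim_YR\qquad\text{for }R\ge1 .
\end{equation}
Indeed, every resonance state satisfies \eqref{eqgrowth}. In both cases $X=UY$ solves $J\cL_0X=\kappa X$ with $\kappa=i\lambda\ne0$, so $\cR=0$.

\smallskip
\underline{1. Non-real $\lambda$.} Here $X\in H^2$ and $\Re\kappa\,\cE_0(X)=\Re\la J\cL_0X,\cL_0X\ra=0$. Since $\Re\kappa\ne0$, \eqref{eqE0} gives $X=0$.

\smallskip
\underline{2. Real $\lambda$.} Each component $y$ of $Y$ lies in $H^2_{\rm loc}$ and solves
\[
(-\Delta+a)y=G,\qquad a=1\pm\lambda\in\RR,
\]
where $G$ is the corresponding component of $U^{-1}V_0X$. Note that $\la x\ra^nG\in L^2$ for all $n$.

We claim that $X\in\cX$ and $ay\in L^2$. If $Y\in L^2$, this holds because $Y\in H^2$. Otherwise $a\in\{0,2\}$. For $a=2$, the tempered distribution $y$ equals $(2-\Delta)^{-1}G\in H^2$. For $a=0$, \eqref{eqgrowth} shows that
\[
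\|\nabla(\chi_Ry)\|^2=\|y\nabla\chi_R\|^2+\Re\la G,\chi_R^2y\ra
\]
is bounded in $R$. Thus $\chi_RX$ is bounded in $\cX$, and its weak limit $X$ belongs to $\cX$.

Now pair the equation with $\chi_R\Lambda y$ and take real parts:
\begin{align*}
\int\chi_R|\nabla y|^2-\Re\la G,\chi_R\Lambda y\ra
&=\frac12\int(x\cdot\nabla\chi_R)\big(|\nabla y|^2+a|y|^2\big)\\
&\quad-\Re\int(\nabla\chi_R\cdot\nabla y)\,\Lambda\bar y .
\end{align*}
The right side tends to $0$ as $R\to\infty$, because $\nabla y,ay\in L^2$ and $\|y\nabla\chi_R\|$ is bounded. Summing over the two components gives $\cB_0(X)=0$. Since $\Re\kappa=0$, \eqref{eqB0} gives $X=0$.
\end{proof}

\subsection{High-energy mode stability for $\cH_b$}

\begin{proof}[Proof of Theorem \ref{thmHb}]
We may assume $\delta\le1$. Below, $o(1)$ tends to $0$ as $s_c\to0$ with $d$ and $\delta$ fixed, uniformly in $\sigma$, $\lambda$ and the eigenfunction. Let $Y\in\dot H^\sigma$ solve $\cH_bY=\lambda Y$, with $\Im\lambda<b(\sigma-s_c)$ and $|\lambda|\ge\delta$. Then $X=UY$ solves \eqref{eqeig}, and for small $s_c$,
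\[
|\kappa|\ge\delta/2,\qquad\Re\kappa=-\Im\lambda-bs_c>-b\sigma\ge-b^4 .
\]
Choose $s=0$ if $\Re\kappa\ge b^4$, and $s=2b^3$ otherwise. In both cases $bs+\Re\kappa\ge b^4$, so Lemma \ref{lemid} applies and
\[
M^2:=\|X\|_*^2+b^3\|X\|_{\dot H^s}^2<\infty .
\]
We show that $M=0$.

\smallskip
\underline{1. Comparison with $b=0$.} By \eqref{eqHardy1}, $\|\omega X\|\lesssim M$. Since $\la x\ra\omega\lesssim1$, Corollary \ref{corV} gives
\begin{gather}
\|\la x\ra V_bX\|\lesssim M,\qquad|\la V_bX,X\ra|\lesssim M^2,\label{eqV1}\\
\|\la x\ra(V_b-V_0)X\|=o(1)M,\qquad\la(V_b-V_0)X,X\ra=o(1)M^2.\label{eqV2}
\end{gather}
In particular $\cB_b(X)=\cB_0(X)+o(1)M^2$. By \eqref{eqeig},
\[
J\cL_0X-\kappa X=b\Lambda X+J(V_b-V_0)X .
\]
Moving $\Lambda$ onto the test functions, we get $\cR=o(1)M$. Hence \eqref{eqB0} yields
\begin{equation}\label{eqBb}
\cB_b(X)\ge\big(c-C|\Re\kappa|\big)\|X\|_*^2-o(1)M^2 .
\end{equation}

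\underline{2. The case $\Re\kappa\ge b^4$.} Here $s=0$, $X\in H^1$ and $M\lesssim\|X\|_{H^1}$. By \eqref{eqE0} and \eqref{eqV2}, $\cE_b(X)\ge\frac c2\|X\|_{H^1}^2$ for small $s_c$. As $I_0=0$, \eqref{eqid} and \eqref{eqBb} give
\begin{align*}
0=b\,\cB_b(X)+\Re\kappa\,\cE_b(X)&\ge cb\|X\|_*^2+\big(\tfrac c2-Cb\big)\Re\kappa\,\|X\|_{H^1}^2-o(1)\,bM^2\\
&\ge\big(\tfrac c4-o(1)\big)bM^2 .
\end{align*}

\underline{3. The case $|\Re\kappa|<b^4$.} Here $s=2b^3$. By \eqref{eqV1} and \eqref{eqBb}, the left side of \eqref{eqid} is at least
\[
cb\|X\|_*^2+b^4\|X\|_{\dot H^s}^2-o(1)\,bM^2\ge\big(c-o(1)\big)bM^2 .
\]
By \eqref{eqerr} and \eqref{eqV1}, its right side satisfies
\[
|I_s|\lesssim b^3M\cdot b^{-3/2}M=b^{3/2}M^2 .
\]

In both cases $M=0$ once $s_c$ is small enough in terms of $d$ and $\delta$. Hence $Y=0$.
\end{proof}

\end{document}
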